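\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Small dilatations from one Dehn twist]{Small dilatations in the hyperelliptic handlebody groups from a rotation and one Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Kin proved that the minimal pseudo-Anosov entropy in the hyperelliptic handlebody group of genus $g$ is comparable to $1/g$. We give a short proof. Our examples are products of a rotation and one Dehn twist. A single inequality between intersection numbers shows both that they are pseudo-Anosov and that their dilatations are small. After adding a half twist, the same method recovers the asymptotic upper bound of Hirose and Kin, with an explicit estimate in each genus $g\ge 4$.
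\end{abstract}
\maketitle

\section{Introduction}

Let $\HH_g$ be a handlebody of genus $g\ge2$ with boundary $\varSigma_g$, and let $\mathcal S$ be a hyperelliptic involution of $\HH_g$. The quotient $\HH_g/\mathcal S$ is a ball $D^3$, and the branch locus $\mathbf A$ is a trivial tangle of $n=g+1$ arcs, called \emph{wickets}. The \emph{hyperelliptic handlebody group} $\mathcal H(\HH_g)<\Mod(\varSigma_g)$ consists of the classes that extend over $\HH_g$ and have a representative commuting with $\mathcal S$. Its counterpart on the sphere $\varSigma_{0,2n}=(\partial D^3,\partial\mathbf A)$ with $2n$ marked points is the \emph{Hilden group} $SH_{2n}<\Mod(\varSigma_{0,2n})$, which consists of the classes that extend over $(D^3,\mathbf A)$ \cite{Hilden}.

We write $\lambda(\phi)$ for the dilatation of a pseudo-Anosov class $\phi$, and $\delta(G)$ for the least dilatation of a pseudo-Anosov element of a group $G$. The notation $A\asymp B$ means that $A/B$ lies between two universal positive constants. Penner \cite{Penner} proved that
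\begin{equation}\label{eq_Penner}
\log\delta(\Mod(\varSigma_g))\ge\frac{\log2}{12g-12},
\end{equation}
and that $1/g$ is the correct order. The order is the same for the hyperelliptic mapping class group, by Hironaka--Kin \cite{HironakaKin}, and for the handlebody group, by Hironaka \cite{Hironaka}. The purpose of this paper is to give a short proof of the corresponding result for their intersection.

\begin{thm}[Hirose--Kin \cite{HK}]\label{thm_main}
For $g\ge2$ and $n\ge3$,
$$\log\delta(\mathcal H(\HH_g))\asymp\frac1g\qquad\text{and}\qquad\log\delta(SH_{2n})\asymp\frac1n.$$
\end{thm}

The original proof starts from a train track for a particular $6$-braid. It finds other fibers of the mapping torus by twisting link diagrams, and controls their entropies by the theory of fibered faces. Half of the genera require a further analysis with branched surfaces. The construction of fibers was generalized in \cite{HK2}. Hirose--Iguchi--Kin--Koda \cite{HIKK} applied it to Goeritz groups of bridge decompositions, and since these lie in the Hilden groups, their work also implies Theorem~\ref{thm_main}.

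Our argument takes place on the sphere and uses no train tracks or mapping tori. As in \cite{HK}, the lower bound comes from \eqref{eq_Penner}. The upper bound comes from the following examples.

\begin{prop}\label{prop_main}
For each $g\ge4$, there is a pseudo-Anosov element $\phi\in SH_{2g+2}$ which is the product of a Dehn twist and a rotation, and which satisfies $\lambda(\phi)^{\lfloor g/2\rfloor}<5$.
\end{prop}

Here is the idea. Put $a=\lfloor g/2\rfloor$. Let $\lambda$ be the dilatation of $\phi$ if $\phi$ is pseudo-Anosov, and let $\lambda=1$ otherwise. In both cases the standard estimate for intersection numbers under Dehn twists gives
$$|\lambda^{a+1}-2\lambda-2|\le\lambda^{-a}.$$
This excludes $\lambda=1$, and it forces $\lambda^a<5$.

Hirose and Kin also obtained a constant. Let $\kappa\approx2.89005$ be the largest real root of $t^4-2t^3-2t^2-2t+1$. A refinement of our examples gives their bound as well.

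\begin{thm}\label{thm_kappa}
For each $g\ge4$,
$$\log\delta(\mathcal H(\HH_g))\le\log\delta(SH_{2g+2})\le\frac{\log\kappa}{\lfloor g/2\rfloor}.$$
In particular, $\limsup_{g\to\infty}g\log\delta(\mathcal H(\HH_g))\le2\log\kappa$.
\end{thm}

The last assertion is \cite[Theorem~1.4]{HK}. There the normalized entropies of the examples are shown to converge. We only bound ours from above, which is all that either theorem requires.

Several ideas are borrowed. Composing a rotation with a map of small support is due to Penner \cite{Penner}, and was used for handlebodies in \cite{Hironaka}. Liechti--Strenner \cite{LS} compose a periodic map with a single twist in the nonorientable and orientation-reversing settings, where Penner's criterion for being pseudo-Anosov applies. Fathi \cite{Fathi} used intersection estimates to show that, under a filling hypothesis, a product $T^kf$ with $T$ a Dehn twist is pseudo-Anosov for all but at most seven values of $k$. We use an estimate of this kind for $k=1$. Finally, the examples for Theorem~\ref{thm_kappa} were found by rewriting the $6$-braid of \cite{HK} in terms of a rotation, and our optional pair of marked poles imitates the two strings that are deleted there.

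Section~\ref{section_prelim} fixes a model of the tangle and recalls the standard facts we need. Section~\ref{section_main} proves Proposition~\ref{prop_main} and Theorem~\ref{thm_main}. Section~\ref{section_kappa}, which is needed only for the constant, proves Theorem~\ref{thm_kappa}.

\section{Preliminaries}\label{section_prelim}

Mapping classes preserve orientation and are composed from right to left. A \emph{curve} is an isotopy class of essential simple closed curves, and $i(\cdot,\cdot)$ is the geometric intersection number. All Dehn twists $T_c$ have the same handedness.

\subsection{Hilden groups and hyperelliptic handlebody groups}

\begin{lem}\label{lem_lift}
Every pseudo-Anosov element of $SH_{2g+2}$ lifts to a pseudo-Anosov element of $\mathcal H(\HH_g)$ with the same dilatation.
\end{lem}

\begin{proof}
The branched cover $\HH_g\to D^3$ is given by the map $\pi_1(D^3\setminus\mathbf A)\to\mathbb Z/2$ that sends every meridian to $1$. Hence every homeomorphism of $(D^3,\mathbf A)$ lifts. The lift normalizes the deck group $\{1,\mathcal S\}$, so it commutes with $\mathcal S$. On the boundary, an isotopy to a pseudo-Anosov map lifts too. The invariant measured foliations pull back, with the number of prongs doubled at each branch point, and they are scaled by the same factors.
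\end{proof}

\subsection{A symmetric tangle}\label{subsection_model}

Let $n\ge3$, and let $N$ be either $n$ or $n-1$. Place equally spaced points $p_j$ $(j\in\mathbb Z/2N)$ on the equator of $\partial D^3$. Let $e_j$ be the equatorial arc from $p_j$ to $p_{j+1}$, and let $R$ be the rotation about the vertical axis with $R(p_j)=p_{j+1}$.

Push the interior of $e_1$ slightly into the ball, and take its $N$ images under the powers of $R^2$ as wickets. If $N=n-1$, take the vertical diameter as one more wicket, so that the poles are also marked. The $n$ wickets are parallel to the boundary through disjoint disks; for the diameter, use the vertical half disk through the midpoint of $e_0$. Thus they form a trivial tangle, which we take as $\mathbf A$. Clearly $R^2\in SH_{2n}$.

For odd $j$, let $V_j$ be a thin disk neighborhood of $e_j\cup e_{j+1}$ in the sphere, and put
$$c_j=\partial V_j,\qquad T_j=T_{c_j}.$$
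So $c_j$ surrounds $p_j,p_{j+1},p_{j+2}$. The disks form a closed chain in which $V_j$ and $V_{j+2}$ overlap in a bigon around $p_{j+2}$. Every bigon formed by two of the $c_j$ contains a marked point, so these curves are in minimal position. For $N\ge3$ we have $i(c_j,c_{j+2})=2$, and nonconsecutive curves are disjoint. For all $N\ge2$, the $c_j$ cut the sphere into disks, one around each $p_k$ and one around each pole. Hence they \emph{fill}: every curve intersects one of them.

\begin{lem}\label{lem_twist}
Each $T_j$ belongs to $SH_{2n}$.
\end{lem}

\begin{proof}
Push the interior of $V_j$ into the ball, past the wicket over $e_j$. The resulting disk meets $\mathbf A$ in exactly one point, on the wicket that starts at $p_{j+2}$. It has a neighborhood $D^2\times[0,1]$ that meets $\mathbf A$ in $\{0\}\times[0,1]$. The map $(z,s)\mapsto(e^{2\pi\sqrt{-1}s}z,s)$, extended by the identity, preserves $\mathbf A$ and restricts to $T_j^{\pm1}$ on the sphere.
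\end{proof}

\subsection{Intersection numbers}\label{subsection_length}

To a class $\phi\in\Mod(\varSigma_{0,2n})$ we attach a number $\lambda\ge1$ and a function $\ell\ge0$ on curves.
\begin{itemize}
\item If $\phi$ is pseudo-Anosov with stable measured foliation $\mathcal F^s$, let $\lambda=\lambda(\phi)$ and $\ell(\gamma)=i(\gamma,\mathcal F^s)$. This function is positive on every curve.
\item Otherwise $\phi$ is periodic or reducible by the Nielsen--Thurston classification, so some curve has a finite $\phi$-orbit $\mathcal O$. Let $\lambda=1$ and $\ell(\gamma)=\sum_{\beta\in\mathcal O}i(\gamma,\beta)$.
\end{itemize}
In both cases
\begin{equation}\label{eq_eigen}
\ell(\phi(\gamma))=\lambda\,\ell(\gamma).
\end{equation}
Weighted multicurves are dense in the space of measured foliations \cite{FLP}. Therefore, in both cases, a homogeneous linear inequality that holds for all the functions $i(\cdot,\beta)$ also holds for $\ell$.

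We apply this to a well-known estimate \cite[Proposition~3.4]{FM}: if $c,c'$ are disjoint curves and $\gamma,\beta$ are any curves, then
$$\bigl|\,i(T_cT_{c'}(\gamma),\beta)-i(\gamma,c)\,i(c,\beta)-i(\gamma,c')\,i(c',\beta)\bigr|\le i(\gamma,\beta).$$
It follows that
\begin{equation}\label{eq_twist}
\bigl|\,\ell(T_cT_{c'}(\gamma))-i(\gamma,c)\,\ell(c)-i(\gamma,c')\,\ell(c')\bigr|\le\ell(\gamma).
\end{equation}

\section{Proofs of Proposition~\ref{prop_main} and Theorem~\ref{thm_main}}\label{section_main}

Let $g\ge4$, $n=g+1$ and $a=\lfloor g/2\rfloor\ge2$. We use the model of Section~\ref{subsection_model} with $N=2a+1$, and we put $\rho=R^4\in SH_{2n}$. Let $U\supset V_1$ be a thin disk neighborhood of $e_0\cup e_1\cup e_2$.

Consider a class $\phi=h\rho$, where $h$ is supported in $U$. In this section we only need $h=T_1$. Let $\lambda$ and $\ell$ be attached to $\phi$ as above, and put
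$$h'=\rho h\rho^{-1},\qquad t=\lambda^a.$$

\begin{lem}\label{lem_orbit}
For every curve $\xi$ in $U$,
$$\textup{(i)}\ \ell(R^4\xi)=\lambda\,\ell(\xi),\qquad
\textup{(ii)}\ t\,\ell(R^2\xi)=\ell(h\xi),\qquad
\textup{(iii)}\ \ell(hh'R^2\xi)=t\lambda\,\ell(\xi).$$
\end{lem}

\begin{proof}
There are $4a+2$ points on the equator. So $R^2=\rho^{-a}=\rho^{a+1}$, and $\rho^kU$ is disjoint from $U$ for $1\le|k|\le a-1$. For these $k$ we have $\phi(\rho^{k-1}\xi)=\rho^k\xi$. Since $\phi^2=hh'\rho^2$, this gives
$$\phi(\xi)=R^4\xi,\qquad
\phi^a(R^2\xi)=\phi(\rho^{-1}\xi)=h\xi,\qquad
\phi^{a+1}(\xi)=\phi^2(\rho^{a-1}\xi)=hh'R^2\xi.$$
Now apply \eqref{eq_eigen}.
\end{proof}

\begin{lem}\label{lem_positive}
If $\phi$ is not pseudo-Anosov and $h$ fixes every curve of $\mathcal O$, then $\ell(c_1)>0$.
\end{lem}

\begin{proof}
The rotation $\rho=h^{-1}\phi$ preserves $\mathcal O$, and hence $\ell$. Since $N$ is odd, $\rho$ permutes the $c_j$ transitively. So the numbers $\ell(c_j)$ are all equal, and they are nonzero because the $c_j$ fill.
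\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Let $\phi=T_1\rho$, which lies in $SH_{2n}$ by Lemma~\ref{lem_twist}. If $\ell(c_1)=0$, then $\phi$ is not pseudo-Anosov and $T_1$ fixes every curve of $\mathcal O$, contrary to Lemma~\ref{lem_positive}. So we may scale $\ell$ to have $\ell(c_1)=1$. Lemma~\ref{lem_orbit} for $\xi=c_1$ gives
$$\ell(c_5)=\lambda,\qquad\ell(c_3)=1/t,\qquad\ell(T_1T_5(c_3))=t\lambda.$$
The curves $c_1$ and $c_5$ are disjoint, and each meets $c_3$ twice. By \eqref{eq_twist},
$$|t\lambda-2-2\lambda|\le1/t.$$
If $\phi$ were not pseudo-Anosov, then $\lambda=t=1$ and this would read $3\le1$. Hence $\phi$ is pseudo-Anosov, and $t\le2+2/\lambda+1/(t\lambda)<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $g\ge4$, we combine \eqref{eq_Penner}, Lemma~\ref{lem_lift} and Proposition~\ref{prop_main}:
$$\frac{\log2}{12g-12}\le\log\delta(\mathcal H(\HH_g))\le\log\delta(SH_{2g+2})<\frac{\log5}{\lfloor g/2\rfloor}.$$
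For $g=2,3$ it is enough to find one pseudo-Anosov element of $SH_{2g+2}$. By Thurston's construction \cite[Theorem~14.1]{FM}, $T_AT_B^{-1}$ is pseudo-Anosov whenever two multicurves $A,B$ together fill. So we may take $T_1T_3^{-1}$ with $N=2$ for $g=2$, and $T_1T_5(T_3T_7)^{-1}$ with $N=4$ for $g=3$.
\end{proof}

\section{Proof of Theorem~\ref{thm_kappa}}\label{section_kappa}

We keep the notation of Section~\ref{section_main}. Let $\sigma_j$ be the half twist about $e_j$ that moves $p_j$ to $p_{j+1}$ through the southern hemisphere. Choose the handedness of Dehn twists so that $T_1=(\sigma_2\sigma_1)^3$. Turning the wicket over $e_1$ through the angle $\pi$ shows that $\sigma_1\in SH_{2n}$. Hence
$$\psi=T_1\sigma_1^{-1}\rho=\sigma_2^2\sigma_1\sigma_2^2\,\rho$$
lies in $SH_{2n}$. By Lemma~\ref{lem_lift}, Theorem~\ref{thm_kappa} follows from Lemmas~\ref{lem_pA} and~\ref{lem_bound} below.

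We first extend $\ell$ to arcs. For a simple arc $\xi$ joining two distinct marked points, let $\hat\xi$ be the boundary of its regular neighborhood, and put $\ell(\xi)=\frac12\ell(\hat\xi)$. Lemma~\ref{lem_orbit} then holds for arcs in $U$. We write $\xi*\eta$ for any simple arc that follows $\xi$, passes around a common endpoint, and then follows $\eta$. Since $i(\hat\xi,\beta)=2i(\xi,\beta)$, the triangle inequality for $i(\cdot,\beta)$ gives
$$\ell(\xi*\eta)\le\ell(\xi)+\ell(\eta).$$

\begin{lem}\label{lem_pA}
The class $\psi$ is pseudo-Anosov.
\end{lem}

\begin{proof}
Suppose not, and take $h=T_1\sigma_1^{-1}$ in Lemma~\ref{lem_orbit}, so that $\lambda=t=1$. Put $C=\ell(c_1)$ and $W=\ell(e_1)$. Since $h$ fixes $c_1$ and $e_1$, parts (i) and (ii) give
$$\ell(c_3)=\ell(c_5)=C,\quad\ell(e_3)=\ell(e_5)=W,\quad\ell(e_6)=\ell(e_2),\quad\ell(e_4)=\ell(\sigma_1^{-1}e_2).$$

Let $\gamma=\sigma_5^{-1}(c_3)$. We use two cut-and-paste inequalities:
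\begin{equation}\label{eq_cut}
\ell(\gamma)\le\ell(c_3)+2\ell(e_5),\qquad
2\ell(e_j)+2\ell(e_{j+3})\le\ell(c_j)+\ell(c_{j+2})\quad(j\text{ odd}).
\end{equation}
It suffices to check them for $i(\cdot,\beta)$, with $\beta$ in minimal position with the curves and arcs on the right. The first holds because $c_3$ crosses $e_5$ once, and $\gamma$ is obtained from $c_3$ by inserting a detour that covers $e_5$ twice. The second holds because $\hat e_j$ and $\hat e_{j+3}$ bound $V_j\setminus V_{j+2}$ and $V_{j+2}\setminus V_j$, so together they use each of the four arcs of $c_j\cup c_{j+2}$ once.

We have $hh'(c_3)=T_1T_5(\gamma)$, so $\ell(T_1T_5(\gamma))=C$ by (iii). Also $i(\gamma,c_1)=i(\gamma,c_5)=2$, since $\sigma_5$ fixes $c_1$ and $c_5$. Thus \eqref{eq_twist} and \eqref{eq_cut} give $3C\le\ell(\gamma)\le C+2W$, that is, $C\le W$.

The second inequality of \eqref{eq_cut}, for $j=1,3$, gives $W+\ell(e_4)\le C$ and $W+\ell(e_6)\le C$. Hence $\ell(e_4)=\ell(e_6)=0$. The arcs $e_1$, $e_2$, $\sigma_1^{-1}e_2$ bound a triangle, so
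$$C\le W\le\ell(e_2)+\ell(\sigma_1^{-1}e_2)=\ell(e_6)+\ell(e_4)=0.$$
Then both $T_1$ and $\sigma_1$ fix every curve of $\mathcal O$, and $C=0$ contradicts Lemma~\ref{lem_positive}.
\end{proof}

\begin{lem}\label{lem_bound}
We have $\lambda(\psi)^a\le\kappa$.
\end{lem}

\begin{proof}
We pass to a more symmetric conjugate. The class $E_0=\sigma_4^{-1}\sigma_6\,\sigma_8^{-1}\cdots\sigma_{4a}^{-1}$ commutes with $\sigma_0,\sigma_1,\sigma_2$. Put $E=\sigma_0^{-1}\sigma_2E_0$. Shifting indices by $4$ modulo $4a+2$ gives $\rho E\rho^{-1}=\sigma_0\sigma_2^{-1}E_0$, and therefore
$$E^{-1}\psi E=h\rho,\qquad\text{where}\quad h=\sigma_0\sigma_2\sigma_1\sigma_0\sigma_2=\sigma_1^{-1}\Delta.$$
Here $\Delta$ is the half twist of the whole disk $U$. We apply Lemma~\ref{lem_orbit} to this $h$. Now $\lambda=\lambda(\psi)>1$, and we scale $\ell$ to have $\ell(e_1)=1$.

The class $h$ fixes $e_1$, so $\ell(e_3)=1/t$ by (ii). Moreover $h(e_0)=\sigma_1^{-1}e_2=e_1*e_2$ and $h(e_2)=\sigma_1^{-1}e_0=e_0*e_1$. By (i) and (ii), $t\,\ell(e_2)\le1+\ell(e_2)$ and $t\lambda\,\ell(e_0)\le1+\ell(e_0)$. Thus
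$$\ell(e_0),\ \ell(e_2)\le b:=\frac1{t-1}.$$

Let $[j,k]^+$ and $[j,k]^-$ be the arcs from $p_j$ to $p_k$ that run just north and just south of $e_j\cup\dots\cup e_{k-1}$, respectively. For $0\le j\le3$, the half twist $\Delta$ takes $[j,4]^-$ to $[3-j,4]^+$. Consequently
$$h(e_3)=[0,4]^+=[0,3]^+*e_3,\qquad h([2,4]^-)=[2,4]^+=e_2*e_3.$$
The half turn of the sphere with $p_j\mapsto p_{7-j}$ exchanges the hemispheres and conjugates $h$ to $h'$. So $h'(e_3)=e_3*[4,7]^-$ and $h'([3,5]^+)=e_3*e_4$. Since $h$ and $h'$ are supported in the disjoint disks $U$ and $\rho U$,
\begin{align*}
hh'(e_3)&=[0,3]^+*e_3*[4,7]^-,\\
hh'([2,4]^-)&=e_2*e_3*[4,7]^-,\\
hh'([3,5]^+)&=[0,3]^+*e_3*e_4.
\end{align*}

Put $d^\pm=\ell([0,3]^\pm)$. By (i), $\ell([4,7]^-)=\lambda d^-$ and $\ell(e_4)\le\lambda b$. Apply (iii) to $\xi=e_1$, $[0,2]^-$, $[1,3]^+$ and divide by $\lambda>1$. We obtain
\begin{equation}\label{eq_three}
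t\le d^++d^-+\frac1t,\qquad
t\,\ell([0,2]^-)\le d^-+b+\frac1t,\qquad
t\,\ell([1,3]^+)\le d^++b+\frac1t.
\end{equation}
Finally, $[0,3]^-=[0,2]^-*e_2$ and $[0,3]^+=e_0*[1,3]^+$. So the last two inequalities give $t(d^\pm-b)\le d^\pm+b+1/t$, that is,
$$d^\pm\le\frac{t^2+2t-1}{t(t-1)^2}.$$
The first inequality of \eqref{eq_three} now yields $(t^2-1)(t-1)^2\le2(t^2+2t-1)$, or
$$t^4-2t^3-2t^2-2t+1\le0.$$
Hence $t\le\kappa$.
\end{proof}

\end{document}
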